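\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Bn}{\mathbb B}
\newcommand{\Sn}{\mathbb S}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The sharp exponents of John and H\"older domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best H\"older exponent of a quasiconformal map onto a plane domain with a quasihyperbolic boundary condition. For the Riemann map it is $\frac2\pi\arcsin\beta$, where $\beta$ is the constant in the condition. In every dimension, we obtain the sharp capacity estimate and the sharp Moser--Trudinger inequality for such domains, and in particular for John domains. All of this follows from a sharp bound for conformal resistance in terms of quasihyperbolic distance, valid in any domain.
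\end{abstract}

\maketitle

\section{Definitions and main results}\label{s1}

Let $\Omega\subsetneq\R^n$, $n\ge2$, be a domain and let $d(x)=\dist(x,\partial\Omega)$. The quasihyperbolic distance is
$$
k(x,y)=\inf_\gamma\int_\gamma\frac{ds}{d},
$$
where $\gamma$ runs over the rectifiable curves joining $x$ and $y$ in $\Omega$. One always has $k(x,y)\ge|\log(d(y)/d(x))|$.

Fix $\beta\in(0,1)$. We call $\Omega$ a H\"older domain with constant $\beta$, and write $\Omega\in H(\beta)$, if for some $x_0\in\Omega$ and $C_0\ge0$ it satisfies the quasihyperbolic boundary condition
\begin{equation}\label{qhbc}
k(x,x_0)\le\frac1\beta\log\frac{d(x_0)}{d(x)}+C_0,\qquad x\in\Omega.
\end{equation}
We call $\Omega$ a John domain with constant $\beta$ if every $x\in\Omega$ can be joined to $x_0$ by a curve $\gamma$, parametrized by arclength from $x$, with $d(\gamma(s))\ge\beta s$. Since also $d(\gamma(s))\ge d(x)-s$, such a domain is in $H(\beta)$.

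Throughout, $q=n/(n-1)$ and $\|\nabla u\|$ is the norm in $L^n(\Omega)$. Functions $u$ are locally in $W^{1,n}$ and have $\|\nabla u\|<\infty$. We write $\Bn$ and $\Sn$ for the unit ball and sphere, $v_n$ and $\omega$ for their volume and area, and $\omega'$ for the area of the unit sphere of $\R^{n-1}$ (so $\omega'=2$ if $n=2$). The median of $u$ on a ball $B$ is
$$
m_Bu=\min\{t:\ |\{u>t\}\cap B|\le|B|/2\}.
$$
Let $B_x=B(x,d(x))$, and abbreviate $m_{B_{x_0}}$ to $m_0$. Constants $C_n$ depend only on $n$. Constants $C$ and $c$ may also depend on the domain, map and measure under consideration, but never on $u$.

The solid angle of the circular cone with half-angle $\arcsin a$ is
$$
S(a)=\omega'\int_0^a\frac{t^{n-2}}{\sqrt{1-t^2}}\,dt,\qquad 0\le a\le1.
$$
Our answers are expressed through
\begin{equation}\label{Gamma}
\sigma=S(\beta)^{1/(n-1)}\qquad\text{and}\qquad
\Gamma(a)=\frac{|a|}{S(|a|)^{1/(n-1)}},\quad |a|\le1,
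\end{equation}
with $\Gamma(0)$ defined by continuity. In the plane, $\sigma=2\arcsin\beta$ and $\Gamma(a)=a/(2\arcsin a)$.

The function $\Gamma$ is concave. Indeed,
$$
\Gamma(a)^{1-n}=\omega'\int_0^1t^{n-2}(1-a^2t^2)^{-1/2}\,dt,
$$
so $\Gamma$ is a multiple of a power mean, with negative exponent $1-n$, of the concave functions $a\mapsto(1-a^2t^2)^{1/(2n-2)}$. Being even, $\Gamma$ decreases on $[0,1]$.

\subsection{Main results for H\"older domains}
Becker and Pommerenke \cite{BP} showed that a simply connected plane domain satisfies \eqref{qhbc} for some $\beta$ exactly when its Riemann map is H\"older continuous. Their criterion and the Schwarz lemma give the exponent $\beta/2$. Gehring and Martio \cite{GM} proved H\"older continuity for quasiconformal maps of a ball in $\R^n$ onto a H\"older domain. Koskela, Onninen and Tyson \cite{KOT} removed all assumptions on the source domain by means of a capacity estimate.

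The exponents in these theorems are not sharp. Sharp exponents are known when the target contains a straight wedge at each boundary point \cite{L,NP}. To our knowledge, they have not been found for John or H\"older domains, where the wedges may twist and vary in width.

Our first theorem solves this problem in the plane, and for convex sources and large dilatation in space. As usual, $K_I(f)$ is the inner dilatation of $f$.

\begin{theorem}\label{t1}
Let $f$ be a quasiconformal map of a domain $\Omega'\subset\R^n$ onto $\Omega\in H(\beta)$, with $K_I(f)\le K$.
\begin{enumerate}
\item If $\Omega'$ is convex, then
$$
|f(z)-f(z')|\le C|z-z'|^\alpha,\qquad \alpha=\Big(\frac{2S(\beta)}{K\omega}\Big)^{1/(n-1)}.
$$
\item For any $\Omega'$ and any continuum $E\subset\Omega'$,
$$
\diam f(E)\le C(\diam E)^{\alpha'},\qquad \alpha'=\Big(\frac{S(\beta)}{K\omega}\Big)^{1/(n-1)}.
$$
\end{enumerate}
If $n=2$, both exponents are sharp for all $K\ge1$. If $n\ge3$, the exponent $\alpha$ is sharp for $\Omega'=\Bn$ and all $K\ge K_0(n,\beta)$.
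\end{theorem}

Thus the best exponent for the Riemann map is $\frac2\pi\arcsin\beta$, and it is attained. Theorem~\ref{t1} comes from the sharp form of the capacity estimate of \cite{KOT}.

\begin{theorem}\label{t2}
Let $\Omega\in H(\beta)$ and let $F\subset\Omega$ be a continuum. If $u$ is continuous, $u\ge1$ on $F$, and $m_0u\le0$, then
$$
\int_\Omega|\nabla u|^n\ge S(\beta)\Big(\log\frac C{\diam F}\Big)^{1-n}.
$$
The factor $S(\beta)$ is sharp, even for John domains with constant $\beta$.
\end{theorem}

Smith and Stegenga \cite{SS} proved that Trudinger's exponential inequality holds on H\"older domains with some constant. Moser \cite{Mo} found the best constant for functions vanishing on the boundary. Without boundary conditions, it was found by Chang and Yang \cite{CY} for $n=2$ and by Cianchi \cite{Ci} for all $n$. These results are for smooth domains with finitely many conical points; see also the account in \cite{FM}. We need no smoothness.

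\begin{theorem}\label{t3}
Let $\Omega\in H(\beta)$ and $0<\lambda\le n$. Let $\mu$ be a Borel measure on $\Omega$ with $\mu(B(x,\rho))\le C\rho^\lambda$ for all balls. If $u\in W^{1,n}(\Omega)$ is continuous, $\int_\Omega u\,dx=0$, and $\|\nabla u\|\le1$, then
\begin{equation}\label{MT}
\int_\Omega\exp\big(\lambda\sigma|u|^{q}\big)\,d\mu\le C.
\end{equation}
The coefficient $\lambda\sigma$ is sharp, even for John domains with constant $\beta$.
\end{theorem}

For Lebesgue measure the coefficient is $nS(\beta)^{1/(n-1)}$, and continuity of $u$ can be dropped by approximation.

Aikawa \cite{Ai} showed that all nonnegative superharmonic functions on a John domain are integrable if $\beta\ge1-2^{-n-1}$. In the plane this reads $\beta\ge7/8$. We obtain the exact planar threshold, for the larger class of H\"older domains.

\begin{corollary}\label{c1}
If $n=2$, $\beta>1/\sqrt2$, and $\Omega\in H(\beta)$, then every nonnegative superharmonic function on $\Omega$ is integrable. This fails for $\beta\le1/\sqrt2$, even for John domains.
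\end{corollary}

\subsection{Main results for arbitrary domains}
The estimate underlying these theorems makes no assumption on $\Omega$. For $x\ne y$, put
$$
\Phi(x,y)=k(x,y)\,\Gamma\Big(\frac1{k(x,y)}\log\frac{d(y)}{d(x)}\Big),
$$
and let $\Phi(x,x)=0$.

\begin{theorem}\label{t4}
For every domain $\Omega\subsetneq\R^n$ and all $x,y\in\Omega$,
$$
|m_{B_x}u-m_{B_y}u|^q\le\big(\Phi(x,y)+C_n\big)\|\nabla u\|^q.
$$
The value $\Gamma(a)$ cannot be decreased for any $a\in[-1,1]$.
\end{theorem}

Let $\rho_\Omega$ be the hyperbolic distance, of curvature $-1$, in a hyperbolic plane domain. The Schwarz lemma gives $\rho_\Omega\le2k$. At large distances the right factor turns out to be $\pi/2$.

\begin{corollary}\label{c2}
There is an absolute constant $C$ such that in every hyperbolic plane domain
$$
\rho_\Omega(x,y)\le\pi\Phi(x,y)+C\le\frac\pi2\,k(x,y)+C.
$$
The factor $\pi/2$ is sharp.
\end{corollary}

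\subsection{The link with isoperimetry}
The usual way to estimate $u$ along a curve is to add up Poincar\'e inequalities over a chain of Whitney balls. The balls overlap, so energy is counted several times and the constant is lost.

We divide the energy according to the values of $u$ instead. A ball slides along the curve, and we follow the level of $u$ that cuts off a prescribed fraction of its volume. The isoperimetric inequality in the ball bounds the area of this level surface from below. The volume that the ball leaves behind limits the volume that the surface can sweep. Neither bound depends on how the curve bends, which is why straight cones are extremal. The fraction is a free parameter. When it is adjusted to the rate of change of the radius, the cost of adjusting it is a total derivative.

Section~\ref{s2} states the resulting estimate. Section~\ref{s3} derives from it all the inequalities above, and Section~\ref{s4} proves it. Section~\ref{s5} gives the examples that establish sharpness.

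\section{The main resistance theorem and discussion}\label{s2}

A \emph{marked ball} is a pair $P=(B,V)$, where $B\subset\Omega$ is an open ball of radius $r$ and $0<V<v_n$. The corresponding quantile of $u$ is
$$
Q_Pu=\min\{t:\ |\{u>t\}\cap B|\le Vr^n\}.
$$
Note that $Q_P(\varphi\circ u)=\varphi(Q_Pu)$ if $\varphi$ is continuous and nondecreasing. We identify an unmarked ball $B$ with $(B,v_n/2)$, so that $Q_B=m_B$.

The \emph{resistance} $R(P,P')$ is the least constant in $[0,\infty]$ such that, for all $u$,
$$
(Q_Pu-Q_{P'}u)_+^q\le R(P,P')\,\|\nabla u\|^q.
$$
Like Ferrand's conformal invariant \cite{F}, it obeys the triangle inequality.

\begin{lemma}\label{triangle}
$R(P,P'')\le R(P,P')+R(P',P'')$.
\end{lemma}

\begin{proof}
Assume $Q_Pu>Q_{P''}u$, and let $t$ be the point of $[Q_{P''}u,Q_Pu]$ nearest to $Q_{P'}u$. Then
\begin{align*}
Q_Pu-t&\le R(P,P')^{1/q}\,\|\nabla\max(u,t)\|,\\
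t-Q_{P''}u&\le R(P',P'')^{1/q}\,\|\nabla\min(u,t)\|.
\end{align*}
The $n$th powers of the two norms add up to $\|\nabla u\|^n$. Now add the inequalities and use H\"older's inequality.
\end{proof}

\begin{definition}
A \emph{chain} is a family of balls $B(s)=B(\gamma(s),r(s))\subset\Omega$, $0\le s\le L$, such that $\gamma$ and $r>0$ are $1$-Lipschitz and $r(s)^2-s^2$ is concave. Its length is $\ell=\int_0^Lds/r(s)$.
\end{definition}

A chain traversed backwards is again a chain.

\begin{theorem}\label{main}
For every chain,
$$
R\big(B(0),B(L)\big)\le\ell\,\Gamma\Big(\frac1\ell\log\frac{r(L)}{r(0)}\Big)+C_n.
$$
\end{theorem}

\subsection{Discussion}
The proof involves only single balls and pairs of nearly coinciding balls. It therefore applies without change when $\Omega$ is a covering surface of a plane domain, with the lifted Euclidean metric. We use this for Corollary~\ref{c2}.

Several tools are borrowed. The estimate inside one ball is Maz'ya's isocapacitary argument \cite{Maz}. The spherical caps that guide our choice of the fraction are those of the Kulkarni--Pinkall stratification \cite{KP} of a cone. Lemma~\ref{geodesic} is close in spirit to Martin's work on quasihyperbolic geodesics \cite{Mar}. Passing from a chain estimate to a capacity estimate through Hausdorff content follows \cite{KOT}. The endpoint in Theorem~\ref{t3} is reached by a variant of Garsia's argument, as presented by Adams \cite{Ad}.

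Two questions remain open. For $n\ge3$, we do not know whether $\alpha$ is sharp when $K$ is small, or whether $\alpha'$ is sharp. Also, the method concerns the $n$-energy, so it does not extend Corollary~\ref{c1} to $n\ge3$.

\section{Consequences of the resistance theorem}\label{s3}

In this section we assume Theorem~\ref{main} and prove the statements of Section~\ref{s1}, apart from their sharpness. Any two points of $\Omega$ are joined by a quasihyperbolic geodesic \cite{GO}.

\begin{lemma}\label{geodesic}
If $\gamma$ is a quasihyperbolic geodesic parametrized by Euclidean arclength, then the balls $B_{\gamma(s)}$ form a chain.
\end{lemma}

\begin{proof}
Let $r=d\circ\gamma$ and $p(s)=r(s)^2-s^2$. If $p$ is not concave, it lies strictly below its chord on some interval $(s_0,s_1)$. For $0<t<1$, let $s_t=(1-t)s_0+ts_1$ and $z_t=(1-t)\gamma(s_0)+t\gamma(s_1)$. For every $w\notin\Omega$,
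\begin{align*}
|z_t-w|^2&=(1-t)|\gamma(s_0)-w|^2+t|\gamma(s_1)-w|^2-t(1-t)|\gamma(s_1)-\gamma(s_0)|^2\\
&\ge(1-t)p(s_0)+tp(s_1)+s_t^2>r(s_t)^2.
\end{align*}
Hence $z_t\in\Omega$ and $d(z_t)>r(s_t)$. The segment $[\gamma(s_0),\gamma(s_1)]$ is then quasihyperbolically shorter than the corresponding arc of $\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Apply Theorem~\ref{main}, in both directions, to the chain of Lemma~\ref{geodesic}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
Lift the chain of Lemma~\ref{geodesic} from $x$ to $y$ to the universal cover of $\Omega$. Let $\varphi$ map the cover conformally onto the upper half-plane, sending the lifted endpoints to $i$ and $ie^\rho$, $\rho>0$. Then $\rho\ge\rho_\Omega(x,y)$.

The function $u=\min(\log_+|\varphi|,\rho)$ has Dirichlet integral $\pi\rho$ and is $1$-Lipschitz in the hyperbolic metric. By the Schwarz lemma, three quarters of each end disc lies within an absolutely bounded hyperbolic distance of its center. So the two medians of $u$ differ by at least $\rho-C$, and Theorem~\ref{main} gives
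$$
(\rho-C)_+^2\le\pi\rho\,\big(\Phi(x,y)+C\big).
$$
This yields the first inequality. The second holds because $\Gamma\le\Gamma(0)=1/2$.
\end{proof}

From now until the end of the section, $\Omega\in H(\beta)$. By concavity, $\Gamma(a)\le\Gamma(\beta)+\Gamma'(\beta)(a-\beta)$. Here $\Gamma(\beta)=\beta/\sigma$ and $\Gamma'(\beta)\le0$. Thus \eqref{qhbc} gives
\begin{equation}\label{basic}
d(x)\le Ce^{-\beta k(x,x_0)},\qquad \sigma\Phi(x,x_0)\le\beta k(x,x_0)+C.
\end{equation}

For $x\in\Omega$, fix a geodesic from $x_0$ to $x$ and put $t_x=\beta k(x,x_0)$. We define balls $B_{x,t}$ for all $t\ge0$. If $t\le t_x$, let $B_{x,t}=B_z$, where $z$ is the point of the geodesic with $\beta k(z,x_0)=t$. If $t\ge t_x$, let $B_{x,t}=B(x,d(x)e^{t_x-t})$. Write $m_{x,t}$ for the median on $B_{x,t}$.

\begin{lemma}\label{balls}
Uniformly in $x\in\Omega$ and $0\le t\le t'$,
\begin{enumerate}
\item[(a)] $B_{x,t}\subset B(x,Ce^{-t})$;
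\item[(b)] $\sigma|m_{x,t}u-m_0u|^q\le(t+C)\|\nabla u\|^q$;
\item[(c)] $|m_{x,t'}u-m_{x,t}u|\le C(t'-t+1)^{1/q}\,\|\nabla u\|_{L^n(\Omega\cap B(x,Ce^{-t}))}$.
\end{enumerate}
In particular, $\Omega$ is bounded.
\end{lemma}

\begin{proof}
By \eqref{basic}, $B_{x,t}$ has radius at most $Ce^{-t}$. Its center moves with speed at most $Ce^{-t}$ and ends at $x$. This proves (a).

The balls with $t\le t_x$ form a chain, and for them (b) follows from Theorem~\ref{t4} and \eqref{basic}. The concentric balls between $t_x$ and $t>t_x$ also form a chain, with constant $\gamma$ and $r(s)=d(x)-s$. Its resistance, in either direction, is at most $(t-t_x)\Gamma(1)+C_n$. Since $\Gamma(1)\le1/\sigma$, Lemma~\ref{triangle} completes the proof of (b).

For (c), apply Theorem~\ref{main} to the parts of these two chains between $t$ and $t'$, with the union of their balls as the domain. Then use (a) and $\Gamma\le\Gamma(0)$.
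\end{proof}

Let $\mathcal H^\lambda_\infty(E)$ be the infimum of $\sum\rho_i^\lambda$ over all coverings of $E$ by balls of radii $\rho_i$.

\begin{lemma}\label{point}
Let $E\subset\Omega$, $t\ge0$, and $\mathcal H^\lambda_\infty(E)\ge e^{-\lambda t}$. For every continuous $g$ there is $x\in E$ with $|g(x)-m_{x,t}g|\le C\|\nabla g\|$.
\end{lemma}

\begin{proof}
We may assume $\|\nabla g\|=1$. Let $\nu$ be the measure $|\nabla g|^n\,dx$ on $\Omega$. There is $x\in E$ such that $\nu(B(x,\rho))\le2(5\rho e^t)^\lambda$ for all $\rho>0$; otherwise the $5r$-covering lemma would give $\mathcal H^\lambda_\infty(E)\le e^{-\lambda t}/2$. For this $x$, Lemma~\ref{balls}(c) yields
$$
|m_{x,t+j+1}g-m_{x,t+j}g|\le Ce^{-\lambda j/n},\qquad j=0,1,\dots
$$
Sum over $j$, noting that $m_{x,t+j}g\to g(x)$.
\end{proof}

\begin{lemma}\label{content}
Let $E$ and $t$ be as in Lemma~\ref{point}. If $u$ is continuous, $m_0u\le0$, and $u\ge T\ge0$ on $E$, then
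$$
\sigma T^q\le(t+C)\Big(\int_{\{u<T\}}|\nabla u|^n\Big)^{1/(n-1)}.
$$
\end{lemma}

\begin{proof}
After truncation, $0\le u\le T$ and $m_0u=0$. The function $e(\tau)=\int_{\{u<\tau\}}|\nabla u|^n$ is continuous, because $\nabla u=0$ a.e.\ on each level set. For $\tau\in[0,T]$, Lemma~\ref{point} applied to $(u-\tau)_+$ gives a point $x$ with
$$
T-\tau\le(m_{x,t}u-\tau)_++C\big(e(T)-e(\tau)\big)^{1/n}.
$$
If $m_{x,t}u\le\tau$, this reads
\begin{equation}\label{alt1}
T-\tau\le C\big(e(T)-e(\tau)\big)^{1/n}.
\end{equation}
If $m_{x,t}u>\tau$, then Lemma~\ref{balls}(b) applied to $\min(u,\tau)$ gives
\begin{equation}\label{alt2}
\tau\le\big((t+C)/\sigma\big)^{1/q}e(\tau)^{1/n}.
\end{equation}
The sets of $\tau$ where \eqref{alt1} and \eqref{alt2} hold are closed and cover $[0,T]$. They contain $T$ and $0$, respectively. So both inequalities hold for some $\tau$. Adding them and using H\"older's inequality, we get $T\le((t+C)/\sigma+C^q)^{1/q}e(T)^{1/n}$.
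\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
A continuum satisfies $\mathcal H^1_\infty(F)\ge\frac12\diam F$. Apply Lemma~\ref{content} with $\lambda=1$, $T=1$, and $t=\log_+(2/\diam F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Take a compact subset of $B_{x_0}$ with three quarters of its volume. The map $f$ is uniformly continuous on the preimage of this set. Hence there is $\rho_0>0$ such that, for every $\zeta\in\R^n$, the set $f(\Omega'\cap B(\zeta,\rho_0))$ covers at most half of $B_{x_0}$.

Let $E\subset\Omega'\cap\overline B(\zeta,\ve)$ be a continuum, with $\ve<\rho_0$. Put
$$
L=\log\frac{\rho_0}\ve,\qquad w(z)=\min\Big(\frac1L\log_+\frac{\rho_0}{|z-\zeta|},1\Big),\qquad u=w\circ f^{-1}.
$$
Then $m_0u=0$, $u=1$ on $f(E)$, and
$$
\int_\Omega|\nabla u|^n\le K\int_{\Omega'}|\nabla w|^n\le K\omega L^{1-n}.
$$
Theorem~\ref{t2} gives $\diam f(E)\le C\ve^{\alpha'}$. For $\ve\ge\rho_0$ the same bound holds because $\Omega$ is bounded. This proves (2).

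If $\Omega'$ is convex and $\zeta\in\partial\Omega'$, we can replace $\omega$ by $\omega/2$ and obtain $\diam f(E)\le C\ve^\alpha$. Given $z,z'\in\Omega'$, let $\zeta$ be a boundary point nearest to $z$, and let $\delta=|z-\zeta|$. If $|z-z'|\ge\delta/2$, then (1) follows by taking $E=[z,z']$ and $\ve=3|z-z'|$.

Otherwise take $E=\overline B(z,\delta/2)$, so that $\diam f(E)\le C\delta^\alpha$. The local H\"older estimate for bounded quasiregular maps \cite[Theorem III.1.11]{R} says that
$$
|f(z)-f(z')|\le C_n\diam f(E)\,\big(|z-z'|/\delta\big)^{K^{1/(1-n)}}.
$$
Since $K^{1/(1-n)}\ge\alpha$, we again get (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Multiplying $\mu$ by a constant, we may assume that $\mu\le\mathcal H^\lambda_\infty$ and $\mu(\Omega)=e^{-\lambda t_*}$ with $t_*\ge0$.

We first prove \eqref{MT} for continuous $u\ge0$ with $m_0u=0$ and $\|\nabla u\|\le1$. For $t\ge t_*$, let
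$$
T(t)=\max\{T\ge0:\ \mu\{u\ge T\}\ge e^{-\lambda t}\},\qquad H(t)=\sigma T(t)^q.
$$
The integral in \eqref{MT} equals $\lambda\int_{t_*}^\infty e^{\lambda(H(t)-t)}\,dt$. By Lemma~\ref{content},
\begin{equation}\label{weak}
H(t)\le(t+C)\Big(\int_{\{u<T(t)\}}|\nabla u|^n\Big)^{1/(n-1)}\le t+C.
\end{equation}
It therefore suffices to find a constant $A$ such that the set $Z_N=\{t:H(t)\ge t-N\}$ has measure at most $2AN$ for all $N\ge1$.

If this fails for a given large $A$, then some $Z_N$ contains points $t_1\ge AN$ and $t_2=t_1+\Delta$ with $\Delta\ge AN$. Let $T_i=T(t_i)$ and $g=(u-T_1)_+$. By \eqref{weak},
$$
\|\nabla g\|^n\le1-\Big(\frac{t_1-N}{t_1+C}\Big)^{n-1}\le\frac{CN}{t_1}.
$$
Let $t_0=t_1-N-C$, with $C$ from Lemma~\ref{balls}(b); this is positive when $A$ is large. That lemma gives $m_{x,t_0}u\le T_1$, so $m_{x,t_0}g=0$ for all $x$. Now Lemma~\ref{point}, with $E=\{u\ge T_2\}$ and $t=t_2$, together with Lemma~\ref{balls}(c), gives
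$$
T_2-T_1\le C(t_2-t_0+1)^{1/q}\|\nabla g\|\le C\Delta^{1/q}(N/t_1)^{1/n}.
$$
By \eqref{weak}, $T_1^{q-1}\le Ct_1^{1/n}$. Thus, for large $A$,
\begin{align*}
\Delta/2\le H(t_2)-H(t_1)&\le CT_1^{q-1}(T_2-T_1)+C(T_2-T_1)^q\\
&\le CN^{1/n}\Delta^{1/q}+C(N/t_1)^{1/(n-1)}\Delta\le CA^{-1/n}\Delta.
\end{align*}
The constants do not depend on $A$, so this is impossible when $A$ is large enough.

Now let $u$ have mean zero. Put $m=m_0u$ and $\ve=\int_{\{u<m\}}|\nabla u|^n$. The function $(m-u)_+$ has median $0$ on $B_{x_0}$. The case already proved, for Lebesgue measure, implies
$$
m|\Omega|\le\int_\Omega(m-u)_+\le C\ve^{1/n}.
$$
Write $(u-m)_+=(1-\ve)^{1/n}w$, where $w\ge0$, $m_0w=0$, and $\|\nabla w\|\le1$. By H\"older's inequality,
$$
u_+\le C\ve^{1/n}+(1-\ve)^{1/n}w\le(C^q+w^q)^{1/q}.
$$
This gives \eqref{MT} for $u_+$. The same argument applies to $-u$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
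The assumption says that $p:=\pi/\sigma<2$. Let $G$ be the Green function of $\Omega$. For $j\ge1$, let $F_j=\{x:\beta k(x,x_0)\le j\}$, which is a continuum of diameter at least $c$. Lindel\"of's principle for the covering map gives $G(x,x_0)\ge ce^{-\rho_\Omega(x,x_0)}$. By Corollary~\ref{c2} and \eqref{basic}, it follows that $G(\cdot,x_0)\ge ce^{-pj}$ on $F_j$.

Let $\tau_0$ be the exit time of Brownian motion from $\Omega$, and let $\tau_j$ be the first time $t\ge0$ at which it is outside $\Omega\setminus F_j$. Since $G(\cdot,x_0)$ is superharmonic,
$$
\mathbb P_y(\tau_j<\tau_0)\le Ce^{pj}G(y,x_0).
$$
By Lemma~\ref{balls}(a), every point of $\Omega$ is within $Ce^{-j}$ of $F_j$. Planar Brownian motion started at such a point hits the continuum $F_j$ by time $e^{-2j}$ with probability at least $c$. Hence $\sup_z\mathbb E_z\tau_j\le Ce^{-2j}$. This also holds for $j=0$, as $\Omega$ is bounded. By the strong Markov property,
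$$
\mathbb E_y\tau_0=\sum_{j\ge0}\mathbb E_y(\tau_j-\tau_{j+1})\le C\sum_{j\ge0}e^{(p-2)j}G(y,x_0).
$$
Thus $\int_\Omega G(x,y)\,dx\le CG(x_0,y)$.

It follows that $\int_\Omega v\le Cv(x_0)$ for Green potentials $v$. The same then holds for all nonnegative superharmonic $v$, since these are increasing limits of potentials. If $v(x_0)=\infty$, replace $v$ by its Poisson modification in a small disc about $x_0$. This changes $v$ by an integrable function.
\end{proof}

\section{Induction along a chain and the direct inequality}\label{s4}

We now prove Theorem~\ref{main}. We need some facts about the isoperimetric sets of a ball, and an estimate for a single step.

\subsection{Isoperimetric sets and one step}
For $|b|<1$, let
$$
\Lambda_b=\{x\in\Bn:\ b(1+|x|^2)+2x_1<0\},\qquad \Sigma_b=\Bn\cap\partial\Lambda_b.
$$
Then $\Sigma_b$ is a spherical cap orthogonal to $\Sn$, or a flat disc if $b=0$. Let $V(b)$ be the volume of $\Lambda_b$ and $I(b)$ the area of $\Sigma_b$. The function $V$ decreases smoothly from $v_n$ to $0$.

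We use the relative isoperimetric inequality for the ball (see \cite{BS} or \cite[\S18.1]{BZ}): \emph{a subset of $\Bn$ of volume $V(b)$ has perimeter at least $I(b)$ in $\Bn$.}

For $|a|\le1$, define
$$
D(a,b)=naV(b)+\int_\Sn(a+x_1)_-\,,\qquad\text{where } t_-=\max(-t,0).
$$

\begin{lemma}\label{lens}
Write $\kappa=\sqrt{1-b^2}$. Then
\begin{enumerate}
\item $\kappa I(b)^{1-q}=\Gamma(b)$;
\item $0<-V'(b)\le I(b)/\kappa$;
\item $D(b,b)=\kappa I(b)$;
\item $D(a,b)\le\kappa I(b)/|b|$ if $0<b\le a\le1$ or $-1\le a\le b<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $V(-b)=v_n-V(b)$, $I(-b)=I(b)$, and $D(-a,-b)=D(a,b)$. By symmetry and continuity we may assume $b>0$.

The ball $\Bn$ is inscribed in the cone with vertex $-e_1/b$ and half-angle $\arcsin b$. The cap $\Sigma_b$ consists of the points of this cone at distance $\kappa/b$ from the vertex. Hence $I(b)=(\kappa/b)^{n-1}S(b)$, which is (1).

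The field $X=e_1+bx$ is half the gradient of the function defining $\Lambda_b$, and $|X|=\kappa$ on $\Sigma_b$. Therefore $-V'(b)=\int_{\Sigma_b}(1+|x|^2)/(2\kappa)$, which gives (2). The divergence theorem for $X$ on $\Lambda_b$ gives
$$
nbV(b)=\kappa I(b)-\int_\Sn(b+x_1)_-\,,
$$
which is (3).

Finally, $\Lambda_b$ lies in the sector of the cone cut off by $\Sigma_b$. So $D(1,b)=nV(b)\le(\kappa/b)I(b)$. Since $D$ is convex in $a$, this and (3) give (4).
\end{proof}

Define $J$ and $\Xi$ on $(0,v_n)$ by
$$
J(V(b))=I(b),\qquad \Xi(W)=\int_{v_n/2}^WJ^{-q}.
$$

\begin{lemma}\label{step}
Let $P_i=(B_i,V_i)$, $i=1,2$, be marked balls with radii $r_i$. If
$$
W:=r_2^{-n}\big(V_1r_1^n-|B_1\setminus B_2|\big)>0,
$$
then $R(P_1,P_2)\le\big(\Xi(V_2)-\Xi(W)\big)_+$.
\end{lemma}

\begin{proof}
Note that $W<v_n$. By scaling, take $r_2=1$. Let $t_i=Q_{P_i}u$ and assume $t_2<t_1$. Put
$$
F(\tau)=|\{u>\tau\}\cap B_2|,\qquad e(\tau)=\int_{B_2\cap\{u<\tau\}}|\nabla u|^n.
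$$
For $t_2<\tau<t_1$, the definition of the quantiles gives $W\le F(\tau)\le V_2$.

Apply the coarea formula and H\"older's inequality on $B_2\cap\{\tau<u\le\tau+h\}$, and let $h\to0$. Together with the isoperimetric inequality, this gives
$$
J(F(\tau))\le e'(\tau)^{1/n}\big(-F'(\tau)\big)^{1/q}
$$
for a.e.\ $\tau\in(t_2,t_1)$. Divide by $J(F(\tau))$, integrate, and use H\"older's inequality again. Since $e$ and $\Xi\circ F$ are monotone, we obtain
$$
t_1-t_2\le\|\nabla u\|\,\big(\Xi(V_2)-\Xi(W)\big)^{1/q}.\qedhere
$$
\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Theorem~\ref{main}]
Assume first that $r$ is smooth and that $a:=r'$ satisfies $|a|<1$. The concavity of $r^2-s^2$ means that $a'\le(1-a^2)/r$.

In a straight cone, the right mark for $B(s)$ would be $V(a(s))$. We truncate this choice near the ends of the chain. Let $\ell_s=\int_0^sdt/r(t)$, and let $b(s)$ be the middle one of the three numbers
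$$
-\tanh(1+\ell-\ell_s),\qquad a(s),\qquad \tanh(1+\ell_s).
$$
All three functions satisfy the same differential inequality as $a$. Hence $b$ is Lipschitz, $|b|<1$, and
\begin{equation}\label{bprime}
b'\le\kappa^2/r\quad\text{a.e.},\qquad\text{where }\kappa=\sqrt{1-b^2}.
\end{equation}
Put $P(s)=\big(B(s),V(b(s))\big)$ and $\xi(s)=\Xi(V(b(s)))$.

The volume of $B(s)\setminus B(s+h)$ is largest when the two centers are exactly $h$ apart. In polar coordinates about $\gamma(s)$, this gives
$$
|B(s)\setminus B(s+h)|\le hr^{n-1}\int_\Sn(a+x_1)_-+O(h^2),
$$
uniformly in $s$. So, for the pair $P(s),P(s+h)$, the number $W$ of Lemma~\ref{step} is at least $V(b)-hD(a,b)/r-O(h^2)$. Consequently,
$$
R\big(P(s),P(s+h)\big)\le\int_s^{s+h}I(b)^{-q}\Big(V'(b)\,b'+\frac{D(a,b)}r\Big)_++O(h^2).
$$
Sum over a partition of $[0,L]$ by Lemma~\ref{triangle}, and let the mesh tend to zero:
\begin{equation}\label{sum}
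R\big(P(0),P(L)\big)\le\int_0^LI(b)^{-q}\Big(V'(b)\,b'+\frac{D(a,b)}r\Big)_+ds.
\end{equation}

Let $\chi=1$ where $b=a$, and $\chi=1/|b|$ elsewhere. Parts (3) and (4) of Lemma~\ref{lens} give $D(a,b)\le\chi\kappa I(b)$. Part (2) and \eqref{bprime} give
$$
V'(b)\,b'+\chi\kappa I(b)/r\ge0.
$$
So after replacing $D$ by $\chi\kappa I$ in \eqref{sum}, we can drop the positive part. The first term is then a total derivative, and part (1) yields
\begin{equation}\label{total}
R\big(P(0),P(L)\big)\le\xi(L)-\xi(0)+\int_0^L\chi\,\Gamma(b)\,\frac{ds}r.
\end{equation}

By Lemma~\ref{step}, $R(B(0),P(0))\le\xi(0)_+$ and $R(P(L),B(L))\le\xi(L)_-$. When these are added to \eqref{total}, the boundary terms become $\xi(0)_-+\xi(L)_+$. This is at most $C_n$, because $b(0)\le\tanh1$ and $b(L)\ge-\tanh1$.

Where $b\ne a$, we have $|b|\ge\tanh1$ and $\kappa\le e^{-\ell_s}+e^{\ell_s-\ell}$. Since $\Gamma(a)\ge\Gamma(1)$, at such points
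$$
\chi\Gamma(b)-\Gamma(a)\le S(|b|)^{-\frac1{n-1}}-S(1)^{-\frac1{n-1}}\le C_n\kappa\le C_n\big(e^{-\ell_s}+e^{\ell_s-\ell}\big).
$$
The integral of the right-hand side against $ds/r=d\ell_s$ is at most $2C_n$. Therefore
$$
R\big(B(0),B(L)\big)\le\int_0^L\Gamma(r')\,\frac{ds}r+C_n\le\ell\,\Gamma\Big(\frac1\ell\int_0^L\frac{r'}r\,ds\Big)+C_n,
$$
by Jensen's inequality. This is the required bound.

For a general chain, take $\ve>0$ and a nonnegative mollifier $\eta$. On $[\ve,L-\ve]$, put $r_\ve=(1-\ve)(r^2*\eta)^{1/2}$. If the support of $\eta$ is small enough, then $(1-2\ve)r\le r_\ve\le r$. We also have $(r_\ve^2)''\le2$ and, by the Cauchy--Schwarz inequality, $|r_\ve'|\le1-\ve$. So the smooth case applies to $(\gamma,r_\ve)$.

As $\ve\to0$, the length of the new chain tends to $\ell$, and its end balls tend to $B(0)$ and $B(L)$. By Lemma~\ref{step}, the resistances between the old and new end balls tend to $0$. Lemma~\ref{triangle} finishes the proof.
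\end{proof}

\section{Extremal domains and converse inequalities}\label{s5}

All our examples are built from the cones
$$
\mathcal C_a=\{z:\ z_1>\sqrt{1-a^2}\,|z|\},\qquad0<a\le1.
$$
We write $\theta=\arcsin\beta$.

\subsection{Theorem~\ref{t4} and Corollary~\ref{c2}}
In $\mathcal C_a$ we have $d(z)\le a|z|$, with equality on the axis. For $x=e_1$ and $y=e^Le_1$, it follows that $k(x,y)=L/a$ and $\log(d(y)/d(x))=L$.

The function $u=\min(\log_+|z|,L)$ has $\|\nabla u\|^n=S(a)L$. Its medians on $B_x$ and $B_y$ differ by $L-O(1)$ as $L\to\infty$. Hence
$$
\frac{|m_{B_x}u-m_{B_y}u|^q}{\|\nabla u\|^q}=k(x,y)\,\Gamma(a)-O(1).
$$
For $a<0$, exchange $x$ and $y$. For $a=0$, use a circular cylinder and a truncation of the axial coordinate. On the midline of a plane strip, $\rho_\Omega=\frac\pi2k$.

\subsection{Theorems~\ref{t2} and~\ref{t3} and Corollary~\ref{c1}}
Let $\Omega$ be the interior of the convex hull of $\{0\}\cup B(e_1,\beta)$, and let $x_0=e_1$. Every $x\in\Omega$ has $|x-e_1|\le1$, and by convexity $d((1-t)x+te_1)\ge t\beta$. So $\Omega$ is a John domain with constant $\beta$. It coincides with $\mathcal C_\beta$ in $B(0,\rho)$, where $\rho=1-\beta$.

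Let $u_L=\min(\log_+(\rho/|z|),L)$. Then $m_0u_L=0$, $\|\nabla u_L\|^n=S(\beta)L$, and $u_L=L$ on $\Omega\cap B(0,\rho e^{-L})$. This set contains a segment of length $\rho e^{-L}/2$. The functions $u_L/L$ thus show that Theorem~\ref{t2} is sharp.

The mean of $u_L/\|\nabla u_L\|$ tends to $0$ as $L\to\infty$, and on the same set this function equals $(L/\sigma)^{1/q}$. The measure $d\mu=|z|^{\lambda-n}dz$ is admissible in Theorem~\ref{t3} and gives that set mass $ce^{-\lambda L}$. So \eqref{MT} fails with any coefficient larger than $\lambda\sigma$.

If $n=2$ and $\beta=1/\sqrt2$, then $\operatorname{Re}z^{-2}$ is positive, harmonic, and not integrable on $\Omega$. This domain is also a John domain with every smaller constant.

\subsection{Theorem~\ref{t1}}
A M\"obius transformation maps $\mathcal C_\beta$ onto the spindle
$$
\Omega=\{(x_1,x'):\ x_1^2+(|x'|+\cot\theta)^2<\beta^{-2}\},
$$
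sending $0$ and $\infty$ to the tips $\pm e_1$. The spindle is an intersection of balls, and
$$
d(x)=\beta^{-1}-\sqrt{x_1^2+(|x'|+\cot\theta)^2}.
$$
On the axis, at distance $s$ from a tip, $d=\beta s+O(s^2)$. So \eqref{qhbc} holds on the axis, with $x_0=0$. Any other point is joined to the axis by a segment along which $d$ increases at unit rate. Hence $\Omega\in H(\beta)$.

Let $j=2S(\beta)/\omega$. Map the hemisphere $\Sn\cap\mathcal C_1$ onto the cap $\Sn\cap\mathcal C_\beta$ by changing the polar angle $\vartheta$ to $\vartheta'$, where
$$
\int_0^{\vartheta'}\sin^{n-2}t\,dt=j\int_0^\vartheta\sin^{n-2}t\,dt.
$$
This map $g$ is bi-Lipschitz and has Jacobian $j$. Let $l>0$ be the infimum of its singular values. If $n=2$, then $l=j$.

The exponent $\alpha=(j/K)^{1/(n-1)}$ satisfies $\alpha\le l$ whenever $K\ge K_0:=jl^{1-n}$. In the plane, $K_0=1$. For such $K$, the map
$$
z\mapsto|z|^\alpha g(z/|z|)
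$$
of the half-space $\mathcal C_1$ onto $\mathcal C_\beta$ has inner dilatation $\alpha j/\alpha^n=K$. Composing with M\"obius transformations, we obtain a map of $\Bn$ onto the spindle that is not H\"older continuous with any exponent greater than $\alpha$.

Finally, let $n=2$, so that $\alpha'=\theta/(\pi K)$. The map $re^{i\vartheta}\mapsto r^{\alpha'}e^{i\vartheta\theta/\pi}$, $|\vartheta|<\pi$, takes the slit plane onto $\mathcal C_\beta$ and has dilatation $K$. Compose it with the M\"obius transformation onto the spindle. The image of the segment $[\ve,2\ve]$ then has diameter comparable to $\ve^{\alpha'}$ as $\ve\to0$. Thus $\alpha'$ is sharp as well.

\end{document}
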